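\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\Smax}{\mathsf S}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\bstr}{\underline{str}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Forms of border strength two have unbounded strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a limit of forms of strength $2$ can have arbitrarily large strength. More precisely, for all $2\le r\le s$ and all large $d$, some form of degree $d$ has border strength exactly $r$ and strength exactly $s$. This determines which pairs of values occur, and improves the gap $s=r+1$ obtained by Baily--Danelon. For $r\ge3$ we also construct forms of degree $d$ and border strength at most $r$ whose strength is at least $r\,d^{1/8-o(1)}$, so any bound on strength that is linear in border strength must lose a power of the degree. The results hold in every characteristic.
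\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and let $f$ be a form of degree $d\ge2$ over $k$. The \textit{strength} $\str(f)$ is the least number of terms in an expression $f=g_1h_1+\dots+g_sh_s$ whose factors are forms of positive degree. This invariant is central to Schmidt's work on integer points \cite{Sch} and to Ananyan--Hochster's work on Stillman's conjecture \cite{AH}. The \textit{border strength} $\bstr(f)$ is the least $r$ such that $f$ lies in the Zariski closure of the forms of strength at most $r$.

The two numbers can differ. Ballico--Bik--Oneto--Ventura \cite{BBOV} found a quartic of strength $4$ and border strength at most $3$. Baily--Danelon \cite{BD} then produced, in characteristic zero and for every $r\ge2$, a quartic of strength $r+1$ and border strength at most $r$. These examples leave open how far strength can jump in a limit. To measure this, set
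\[
\Smax(r,d)\coloneqq\sup\{\str(f)\mid \deg f=d,\ \bstr(f)\le r\},
\]
where the number of variables is arbitrary. In characteristic zero, finiteness of $\Smax(r,d)$ was observed by Bik--Draisma--Eggermont \cite{BDE}. Kazhdan--Lampert--Polishchuk \cite{KLP} proved that $\str(f)$ is at most $d-1$ times the codimension of the singular locus of $f$, provided that the characteristic does not divide $d$. By Lemma~\ref{lem:critical} below, this gives $\Smax(r,d)\le2r(d-1)$. For bounds over other fields, see \cite{BDLZ}. All of these upper bounds grow with the degree.

Our first result, Theorem~\ref{thm:pairs}, shows that the degree cannot be removed, even for $r=2$:
\begin{center}
\textit{for all $2\le r\le s$ and all large $d$, some form of degree $d$ has $\bstr(f)=r$ and $\str(f)=s$.}
\end{center}
Reducible forms make up a closed set, so $\bstr(f)\le1$ implies $\str(f)=\bstr(f)$. The range of pairs $(r,s)$ is therefore optimal. Our second result, Theorem~\ref{thm:power}, shows that for $r\ge3$ the ratio $\Smax(r,d)/r$ is at least a fixed power of $d$. The table compares the bounds; here $c>0$ is an absolute constant and $d$ is large.

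\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
 & $r=2$ & $r\ge3$\\ \hline
Earlier examples & $\Smax(2,4)\ge3$ \cite{BD} & $\Smax(r,4)\ge r+1$ \cite{BBOV,BD}\\ \hline
New lower bound on $\Smax(r,d)$ & $c\sqrt{\log d/\log\log d}$ & $c\,r\,d^{1/8}/\sqrt{\log d}$\\
 & Theorem~\ref{thm:pairs} & Theorem~\ref{thm:power}\\ \hline
Upper bound, $\operatorname{char}k\nmid d$ & $4(d-1)$ \cite{KLP} & $2r(d-1)$ \cite{KLP}
\end{tabular}
\end{center}

We do not determine the exact order of growth in $d$. In particular, we do not know whether $\Smax(2,d)$ grows like a power of $d$, or whether $\Smax(r,d)/r$ can be linear in $d$.

\subsection{Structure of the paper}
As in \cite{BBOV,BD}, we build our examples in polynomial rings whose variables have various degrees, and only afterwards substitute ordinary forms for the variables. Section~\ref{sec:weighted} recalls why this is allowed.

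In Section~\ref{sec:two} we treat border strength two. We degenerate a hypersurface to a union of two hypersurfaces through a family
\[
G=D_1D_2-t^{\lambda_1}u_1-\dots-t^{\lambda_m}u_m.
\]
The intersection $D_1=D_2=0$ contains $m$ determinantal varieties, and the family smooths the $i$-th of them at order $\lambda_i$. We then twist by a multiple of one component of the special fiber, an idea borrowed from the theory of limit linear series \cite{EH}. The result is a limit $f$ of sums of two products, one of which has $G$ as a factor. Given a decomposition of $f$ with fewer than $m$ terms, we find a point on one of the determinantal varieties at which every term vanishes and $f$ does not.

In Section~\ref{sec:three} we allow a third product, which permits much smaller degrees. The limit is modeled on a familiar fact about matrix completion: the entries on and above the diagonal of the rank one matrix $(t^{j-i})$ tend to those of the identity matrix. The lower bound adapts an idea of Chen--Zhao \cite{CZ}, who used intersection theory modulo a prime $p$ to show that the $p\times p$ determinant has strength $p$. We apply it to a weighted determinantal variety, with weights supplied by Weil's bound on exponential sums.

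Finally, Section~\ref{sec:prk} explains why neither result has an analogue for partition rank.

\section{Weighted polynomial rings}\label{sec:weighted}

A \textit{weighted polynomial ring} is a polynomial ring over $k$ in finitely many variables of positive integer degrees. Strength and border strength of its homogeneous elements are defined as above. Neither increases under a graded homomorphism, and adding one product of elements of positive degree raises each by at most one. We reserve the word \textit{form} for the case where all variables have degree one. We write $[n]=\{1,\dots,n\}$.

\begin{lemma}\label{lem:critical}
Let $f$ be a form of degree $d\ge2$. The common zero locus of the partial derivatives of $f$ has codimension at most $2\bstr(f)$. In particular, $\sum_{j=1}^n\prod_{i=1}^d\xi_{ij}$ has strength and border strength $n$.
\end{lemma}

\begin{proof}
If $f=\sum_{i=1}^rg_ih_i$, then this locus contains the common zeros of the $2r$ factors. The locus is a cone, so its dimension is upper semicontinuous in $f$. This proves the first statement. For the form in the second statement the locus has codimension $2n$.
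\end{proof}

For a perfect field $K$, let $R$ be the inverse limit of the rings $K[\xi_1,\dots,\xi_n]$ in the category of graded rings. Its elements of degree $e$ are the possibly infinite linear combinations of monomials of degree $e$. Let $R_+$ be the ideal generated by the elements of positive degree.

\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{ESS}}]\label{thm:ESS}
Any set of homogeneous elements of $R_+$ that maps to a basis of $R_+/R_+^2$ is algebraically independent and generates $R$ as a $K$-algebra.
\end{theorem}

The next proposition is the technique of \cite[Section~2]{BD}. We include a proof that works in every characteristic.

\begin{prop}\label{prop:transfer}
Let $f$ be an element of degree $d\ge2$ of a weighted polynomial ring $\cA$, with $\bstr(f)\le r$ and $\str(f)\ge s$. Then some form of degree $d$ has border strength at most $r$ and strength at least $s$.
\end{prop}

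\begin{proof}
For each variable $x$ of $\cA$ and each $n\in\N\cup\{\infty\}$, put $x^{(n)}=\sum_{j=1}^n\prod_{i=1}^{\deg x}\xi_{x,i,j}$, in new variables of degree one. Let $f_n$ be the image of $f$ under $x\mapsto x^{(n)}$. Then $\bstr(f_n)\le r$ for finite $n$.

Suppose that $\str(f_n)<s$ for all finite $n$. Since $f_{n+1}$ specializes to $f_n$, a single list of degrees for the $2(s-1)$ factors works for all $n$. A decomposition of $f_\infty$ with these degrees is a solution of an infinite system of polynomial equations in the coefficients of the factors. Every finite subsystem has a solution in $k$. Hence the equations generate a proper ideal, and they have a solution in an algebraically closed extension $K$ of $k$.

Form the ring $R$ over $K$ in the variables $\xi_{x,i,j}$. The elements $x^{(\infty)}$ are linearly independent modulo $R_+^2$. This is clear in degree one. In higher degree, a nontrivial linear combination specializes, for some $x$ and every $n$, to a nonzero multiple of $x^{(n)}$, which has strength $n$ by Lemma~\ref{lem:critical}. Theorem~\ref{thm:ESS} now gives a graded homomorphism $R\to\cA\otimes K$ with $x^{(\infty)}\mapsto x$. Thus $f$ has strength less than $s$ over $K$. By the Nullstellensatz the same holds over $k$, a contradiction.
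\end{proof}

\section{Border strength two}\label{sec:two}

\subsection{The construction}
Fix $m\ge2$ and put $N=2m$. For $j\in[m]$, let $X_j=(x^{(j)}_{ba})$ be a matrix of variables with rows $b\in[N]$ and columns $a\in\{0,\dots,N\}$. Let $\Delta_j=(\Delta_{j,a})_a$ be its column vector of signed maximal minors, where $\Delta_{j,a}$ omits column $a$. Thus $X_j\Delta_j=0$. Using further variables $y_\ba,y'_\ba$, indexed by $\ba=(a_1,\dots,a_m)\in\{0,\dots,N\}^m$, and $w_{i,a}$, define
\[
D_1\coloneqq\sum_\ba y_\ba\prod_{j=1}^m\Delta_{j,a_j},\qquad
D_2\coloneqq\sum_\ba y'_\ba\prod_{j=1}^m\Delta_{j,a_j},\qquad
u_i\coloneqq\sum_{a=0}^N w_{i,a}\prod_{j>i}\Delta_{j,a}\quad(i\in[m]).
\]
Let $\cA=k[x,y,y',w]$. The polynomials $D_1$ and $D_2$ are linear in $y$ and $y'$ respectively, and their coefficients have no common factor. So they are irreducible, and they are not proportional.

We grade $\cA$ by $\N^n$, where $n=m(2N+1)+4$ and the standard basis vectors are named $\rho_{j,b}$, $\gamma_{j,a}$ and $\varepsilon_1,\dots,\varepsilon_4$. Let $\Omega$ be the sum of all $\rho_{j,b}$ and all $\gamma_{j,a}$, and put $\delta_1=\Omega+\varepsilon_1$ and $\delta_2=\Omega+\varepsilon_2$. The degrees of the variables are determined by requiring
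\[
\deg x^{(j)}_{ba}=\rho_{j,b}+\gamma_{j,a},\qquad \deg D_1=\delta_1,\qquad\deg D_2=\delta_2,\qquad\deg u_i=\delta_1+\delta_2.
\]
They are all nonzero elements of $\N^n$.

For $i\in[m]$, collect terms to write $D_1=P_i\Delta_i$ and $D_2=Q_i\Delta_i$, with row vectors
\[
P_i=\Big(\sum_{\ba:\,a_i=a}y_\ba\prod_{j\ne i}\Delta_{j,a_j}\Big)_a,\qquad
Q_i=\Big(\sum_{\ba:\,a_i=a}y'_\ba\prod_{j\ne i}\Delta_{j,a_j}\Big)_a.
\]
For $\mu=(i,b)\in[m]\times[N]$, delete row $b$ from $X_i$ and append the rows $P_i,Q_i$. Let $\kappa_\mu$ be the determinant of this square matrix. It is homogeneous, and its degree is at most $\delta_1+\delta_2$ in each coordinate. It is nonzero, because the entries of the matrix can be specialized to arbitrary values. It does not involve row $b$ of $X_i$, so neither $D_1$ nor $D_2$ divides it.

The square matrix sends $\Delta_i$ to $(0,\dots,0,D_1,D_2)$. By Cramer's rule, $\kappa_\mu\Delta_{i,a}\in(D_1,D_2)$ for all $a$. For $j<i$ the polynomial $u_j$ lies in the ideal generated by the $\Delta_{i,a}$, so there are homogeneous $U_{\mu,j},V_{\mu,j}\in\cA$ with
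\begin{equation}\label{eq:cramer}
\kappa_\mu u_j=U_{\mu,j}D_1+V_{\mu,j}D_2\qquad(j<i).
\end{equation}

Set $\sigma_i=2m-i$, $\ell=(2m)!$ and $\lambda_i=\ell/\sigma_i$, so that $\lambda_1<\dots<\lambda_m<2\lambda_1$. In $\cA[t]$, with $\deg t=0$, define
\[
G\coloneqq D_1D_2-\sum_{j=1}^mt^{\lambda_j}u_j,\quad
A_\mu\coloneqq\Big(\kappa_\mu D_2-\sum_{j<i}t^{\lambda_j}U_{\mu,j}\Big)^{\sigma_i},\quad
B_\mu\coloneqq\Big(\kappa_\mu D_1-\sum_{j<i}t^{\lambda_j}V_{\mu,j}\Big)^{\sigma_i}.
\]

\begin{lemma}\label{lem:twist}
For all $\mu,\nu$ there are homogeneous $M_{\mu\nu}(t),K_{\mu\nu}(t)\in\cA[t]$ with
\[
A_\mu B_\nu=t^\ell M_{\mu\nu}(t)+GK_{\mu\nu}(t).
\]
They can be chosen so that $M_{\mu\mu}(0)=(\kappa_\mu^2u_i)^{\sigma_i}$ for $\mu=(i,b)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cramer}, the product of the two expressions in parentheses in $A_\mu$ and $B_\mu$ is congruent modulo $t^{2\lambda_1}$ to
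\[
\kappa_\mu^2\Big(D_1D_2-\sum_{j<i}t^{\lambda_j}u_j\Big)=\kappa_\mu^2G+\kappa_\mu^2\sum_{j\ge i}t^{\lambda_j}u_j.
\]
As $\lambda_i<2\lambda_1$, this product equals $\kappa_\mu^2G+t^{\lambda_i}(\kappa_\mu^2u_i+tE)$ for some $E\in\cA[t]$. Raising it to the power $\sigma_i$ settles the case $\mu=\nu$.

The ideal $J=(G,t^\ell)$ is a complete intersection, so its associated primes are $(t,D_1)$ and $(t,D_2)$. By the case just treated, $J:A_\mu B_\nu$ contains $A_\nu$ and $B_\mu$. We have $A_\nu\notin(t,D_1)$ and $B_\mu\notin(t,D_2)$. Therefore $A_\mu B_\nu$ lies in both primary components of $J$, and hence in $J$.
\end{proof}

Let $\zeta=\varepsilon_3+\sum_\mu\deg A_\mu$ and $\zeta'=\varepsilon_4+\sum_\mu\deg B_\mu$. Adjoin to $\cA$ variables $z_\mu$ of degree $\zeta-\deg A_\mu$ and $z'_\mu$ of degree $\zeta'-\deg B_\mu$, and call the resulting ring $\cB$. Our example is
\begin{equation}\label{eq:deff}
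f\coloneqq\sum_{\mu,\nu}M_{\mu\nu}(0)\,z_\mu z'_\nu\in\cB,
\end{equation}
which has degree $\zeta+\zeta'$. By Lemma~\ref{lem:twist},
\begin{equation}\label{eq:limit}
f=\lim_{t\to0}\frac1{t^\ell}\bigg(\Big(\sum_\mu A_\mu z_\mu\Big)\Big(\sum_\nu B_\nu z'_\nu\Big)-G\sum_{\mu,\nu}K_{\mu\nu}(t)z_\mu z'_\nu\bigg),
\end{equation}
and the four factors on the right are homogeneous of nonzero degree.

\subsection{A family of test points}
Let $L\subset\Z^n$ be the lattice with basis $\delta_1$, $\delta_2$ and all $\rho_{j,b}$, $\gamma_{j,a}$. It contains the degrees of the variables of $\cA$. For a surjection $\varphi\colon\{0,\dots,N\}\to[N]$, let $L_\varphi\subset L$ be the sublattice with basis
\[
\delta_1,\quad\delta_2,\quad e_{j,a}\coloneqq\rho_{j,\varphi(a)}+\gamma_{j,a}\qquad(j\in[m],\ 0\le a\le N).
\]
Call $\chi\in L$ \textit{admissible} for $\varphi$ if either $\chi\notin L_\varphi$ or $\chi\in\Z\delta_1+\Z\delta_2$.

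\begin{lemma}\label{lem:choice}
Given at most $m$ elements of $L$, there is a surjection $\varphi$ for which all of them are admissible.
\end{lemma}

\begin{proof}
Choose $\varphi$ uniformly at random. Since $2m<N+1$, it suffices to show that a given $\chi\notin\Z\delta_1+\Z\delta_2$ lies in $L_\varphi$ with probability at most $2/(N+1)$.

Expand $\chi$ in the basis of $L$. Choose $j$ such that the coefficients $r_b$ of $\rho_{j,b}$ and $g_a$ of $\gamma_{j,a}$ are not all zero. If $\chi\in L_\varphi$, then
\[
r_b=\sum_{\varphi(a)=b}g_a\qquad\text{for all }b.
\]
This is impossible if $g=0$. If $g$ is constant and nonzero, it determines the value that $\varphi$ takes twice, so the probability is at most $1/N$.

Suppose that $g$ is not constant, and condition on the value $b$ taken twice. We can sample $\varphi$ by ordering the columns at random, sending the first two to $b$, and sending the others to the remaining rows in increasing order. The resulting rearrangement of the sequence $g$ is uniform among at least $N+1$ distinct possibilities. The displayed condition determines all of its terms except the first two, so at most two possibilities satisfy it.
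\end{proof}

Now fix $\varphi$, and let $\alpha\ne\alpha'$ be the two columns with the same image $b=\varphi(\alpha)=\varphi(\alpha')$. Let $\ba_0=(\alpha,\dots,\alpha)$, and let $\ba_j$ be obtained from $\ba_0$ by changing its $j$-th entry to $\alpha'$. For $\omega\in k^m\setminus\{0\}$, let $i(\omega)$ be the index of the first nonzero coordinate of $\omega$. Define a point $P(\omega)$ by
\[
x^{(j)}_{\varphi(a),a}=1\quad\text{if }a\ne\alpha\text{ and }(j,a)\ne(i(\omega),\alpha'),\qquad
y_{\ba_0}=1,\qquad y'_{\ba_j}=1,\qquad w_{j,\alpha}=\omega_j,
\]
for $j\in[m]$, with all other variables of $\cA$ equal to zero.

Call the variables $x^{(j)}_{\varphi(a),a}$ (for $a\ne\alpha$), $y_{\ba_0}$, $y'_{\ba_j}$ and $w_{j,\alpha}$ \textit{active}. Only these can be nonzero at a point $P(\omega)$. Their degrees lie in $L_\varphi$. Indeed, with $\pi_j\coloneqq\deg\Delta_{j,\alpha}=\sum_{a\ne\alpha}e_{j,a}$, we have
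\begin{equation}\label{eq:active}
\begin{aligned}
\deg x^{(j)}_{\varphi(a),a}&=e_{j,a}, & \deg y_{\ba_0}&=\delta_1-\sum_l\pi_l,\\
\deg w_{j,\alpha}&=\delta_1+\delta_2-\sum_{l>j}\pi_l,\qquad & \deg y'_{\ba_j}&=\delta_2-\sum_l\pi_l+e_{j,\alpha'}-e_{j,\alpha}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:test}
Let $\chi\in L$ be admissible for $\varphi$. For $\omega\ne0$, write $i=i(\omega)$ and $\mu=(i,b)$.
\begin{enumerate}[(a)]
\item The polynomial $M_{\mu\mu}(0)$ does not vanish at $P(\omega)$.
\item Suppose that $\chi\neq0$ and that $g\in\cA$ has degree $\chi$. Then there is a form $\widehat g$ of positive degree on $k^m$, possibly zero, such that $g(P(\omega))=\widehat g(\omega)$ for all $\omega\ne0$.
\item There is an index $i_\chi\in[m]$, independent of $\omega$, such that if $i\ne i_\chi$, then every element of $\cA$ of degree $\chi+\deg A_\mu$ vanishes at $P(\omega)$.
\end{enumerate}
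\end{lemma}

\begin{proof}
(a) At $P(\omega)$ and for $j\ne i$, we have $\Delta_{j,\alpha}=\pm1$ and $\Delta_{j,a}=0$ for $a\ne\alpha$. Hence $u_i=\pm\omega_i\ne0$, and $P_i$, $Q_i$ are the unit vectors in positions $\alpha$, $\alpha'$. The matrix defining $\kappa_\mu$ is then a permutation matrix, so $\kappa_\mu=\pm1$. Now apply Lemma~\ref{lem:twist}.

(b) If $\chi\notin L_\varphi$, we can take $\widehat g=0$. Otherwise $\chi=n_1\delta_1+n_2\delta_2$. Consider a monomial of degree $\chi$ in the active variables, and let $q_j$ be its exponent of $w_{j,\alpha}$. We compare coordinates in \eqref{eq:active}. The coordinate of $e_{j,\alpha}$ shows that $y'_{\ba_j}$ does not occur. The coordinates of $\delta_2$ and $\delta_1$ then show that $\sum_jq_j=n_2$ and that $y_{\ba_0}$ has exponent $n_1-n_2$. Finally, the coordinate of $e_{j,\alpha'}$ shows that $x^{(j)}_{b,\alpha'}$ has exponent
\[
n_1-n_2+\sum_{l<j}q_l.
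\]
If $n_1<n_2$, there is no such monomial. If $n_1>n_2$, every such monomial is divisible by all the $x^{(j)}_{b,\alpha'}$, so it vanishes at every $P(\omega)$. In both cases we take $\widehat g=0$.

In the remaining case $n_1=n_2>0$, we claim that the monomial takes the value $\prod_j\omega_j^{q_j}$ at $P(\omega)$. If $q_l>0$ for some $l<i$, both quantities are zero. If not, then $x^{(i)}_{b,\alpha'}$ does not occur, and all the variables $x$, $y$ that do occur are equal to $1$. This proves the claim, and summing over the monomials of $g$ gives a form $\widehat g$ of degree $n_2$.

(c) Define a homomorphism $\theta\colon L_\varphi\to\Z$ as follows. Put
\[
\theta(\delta_1)=1,\qquad\theta(\delta_2)=-1,\qquad\theta(e_{i,\alpha'})=1,
\]
let $\theta$ vanish on the other $e_{j,a}$ with $a\ne\alpha$, and choose $\theta(e_{j,\alpha})$ so that $\theta(\deg y'_{\ba_j})=0$. By \eqref{eq:active}, $\theta$ also kills $\deg y_{\ba_0}$ and $\deg w_{j,\alpha}$ for $j\ge i$. It therefore kills the degree of every variable that is nonzero at $P(\omega)$. Consequently, a homogeneous polynomial that is nonzero at $P(\omega)$ has its degree in $\ker\theta\subset L_\varphi$. By (a), this applies to $\kappa_\mu$.

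Suppose that an element of degree $\chi+\deg A_\mu=\chi+\sigma_i(\deg\kappa_\mu+\delta_2)$ is nonzero at $P(\omega)$. Then $\chi\in L_\varphi$ and $\theta(\chi)=\sigma_i$. By admissibility, $\chi=n_1\delta_1+n_2\delta_2$ with $n_1-n_2=\sigma_i$. The $\sigma_i$ are distinct, so $\chi$ determines $i$.
\end{proof}

\subsection{Strength is unbounded}

\begin{prop}\label{prop:multi}
The polynomial $f$ of \eqref{eq:deff} is not a sum of fewer than $m$ products of two $\N^n$-homogeneous elements of $\cB$ of nonzero degree.
\end{prop}

\begin{proof}
Suppose that $f=\sum_{l=1}^sg_lh_l$ with $s<m$ and all factors nonzero. The coordinates $\varepsilon_3$ and $\varepsilon_4$ record the degrees in $z$ and in $z'$, and $f$ is bilinear in these variables. After exchanging factors, each $g_l$ is of one of two kinds.
\begin{enumerate}[(I)]
\item We have $g_l\in\cA$. In this case put $\chi_l=\deg g_l\ne0$.
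\item We have $g_l=\sum_\mu g_{l,\mu}z_\mu$ with $g_{l,\mu}\in\cA$. In this case put $\chi_l=\deg g_l-\zeta$, so that $g_{l,\mu}$ has degree $\chi_l+\deg A_\mu$.
\end{enumerate}
Comparing coefficients of $z_\mu z'_\mu$ shows that, for every $\mu$,
\begin{equation}\label{eq:ideal}
M_{\mu\mu}(0)\in(g_l\mid l\text{ of kind I})+(g_{l,\mu}\mid l\text{ of kind II}).
\end{equation}

By Lemma~\ref{lem:choice} we may choose $\varphi$ so that all $\chi_l$ are admissible. With the notation of Lemma~\ref{lem:test}, impose on $\omega\in k^m$ the equation $\widehat{g_l}(\omega)=0$ for each $l$ of kind I, and the equation $\omega_{i_{\chi_l}}=0$ for each $l$ of kind II. These are fewer than $m$ homogeneous equations of positive degree, so they have a solution $\omega\ne0$.

Let $\mu=(i(\omega),b)$. Since $\omega_{i(\omega)}\ne0$, we have $i(\omega)\ne i_{\chi_l}$ for all $l$ of kind II. By parts (b) and (c) of Lemma~\ref{lem:test}, the ideal in \eqref{eq:ideal} vanishes at $P(\omega)$. This contradicts part (a).
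\end{proof}

\begin{theorem}\label{thm:pairs}
Let $2\le r\le s$ and $d\ge2(25s^3)^{4s^2+s+3}$. Then there is a form of degree $d$ over $k$ with border strength exactly $r$ and strength exactly $s$. In particular, there is an absolute constant $c>0$ such that $\Smax(2,d)\ge c\sqrt{\log d/\log\log d}$ for large $d$.
\end{theorem}

\begin{proof}
Take $m=s$, so that $n-1=4s^2+s+3$. We first replace the multigrading by a single grading. There are $2m^2$ indices $\mu$, and the coordinates of $\deg A_\mu$ and $\deg B_\mu$ are at most $6m$. Hence every coordinate of $\deg f$ is less than $\beta\coloneqq25m^3$. Give the basis vectors other than $\varepsilon_4$ the weights $1,\beta,\dots,\beta^{n-2}$, and give $\varepsilon_4$ the weight for which $\deg f$ has total weight $d$. This last weight exceeds $\beta^{n-1}$, because $d\ge2\beta^{n-1}$. So distinct vectors in the box $\{\chi\in\N^n\mid\chi\le\deg f\}$ have distinct weights.

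This makes $\cB$ a weighted polynomial ring in which $f$ has degree $d$, and $\bstr(f)\le2$ by \eqref{eq:limit}. In a weighted decomposition $f=\sum g_lh_l$, each factor has at most one multihomogeneous component with degree in the box. Taking the component of multidegree $\deg f$ thus gives a multihomogeneous decomposition with no more terms. Proposition~\ref{prop:multi} shows that $\str(f)\ge s$.

By Proposition~\ref{prop:transfer}, some form of degree $d$ has border strength at most $2$ and strength at least $s$. Setting a variable to zero lowers the strength by at most one. Doing so repeatedly, we reach a form $F=\sum_{l=1}^sg_lh_l$ with $\str(F)=s$ and $\bstr(F)\le2$.

It remains to adjust the border strength. Let $g_l'$ and $h_l'$ be squarefree monomials of the same degrees as $g_l$ and $h_l$, in pairwise disjoint sets of new variables. Replace $g_l$ by $g_l+g_l'$ and $h_l$ by $h_l+h_l'$, one factor at a time. Every form in the resulting sequence is a sum of $s$ products and specializes to $F$, so it has strength $s$. Consecutive forms differ by one product, so the border strength rises by at most one at each step. The last form specializes to $\sum_lg_l'h_l'$, so it has border strength $s$ by Lemma~\ref{lem:critical}. Hence some form in the sequence has border strength $r$.
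\end{proof}

\section{Higher border strength}\label{sec:three}

Throughout this section $p$ is a prime, unrelated to the characteristic of $k$, and $m\ge3$ is an integer. Put
\[
N=\lceil m\log p\rceil,\qquad W=\lceil2m\sqrt p\,(1+\log p)\rceil,\qquad\sigma=2mNW,
\]
and assume that
\begin{equation}\label{eq:size}
2m(m+1)NW\le p.
\end{equation}
The left side is $O(m^4\sqrt p\,(\log p)^2)$. So for large $p$ we may take $m=\lfloor c_0\,p^{1/8}/\sqrt{\log p}\rfloor$, with an absolute constant $c_0>0$.

\subsection{Choosing the weights}

\begin{lemma}\label{lem:weights}
There are $a_1,\dots,a_N,b_1,\dots,b_N\in[W]$ such that, with $D=\sum_ja_j+\sum_ib_i$,
\begin{equation}\label{eq:Phi}
\Phi(T)\coloneqq\frac{\prod_i(1+b_iT)}{\prod_j(1-a_jT)}\equiv\frac{1+(\sigma+D)T}{1+\sigma T}\mod(p,T^m).
\end{equation}
\end{lemma}

\begin{proof}
The sum $\sum a_j+\sum b_i$ takes its values between $1$ and $2NW<p$. Fix a value $D$ that it takes at least $W^{2N}/p$ times. Since $m<p$, taking logarithmic derivatives reduces \eqref{eq:Phi} to the congruences
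\[
\sum_ib_i^e-\sum_j(-a_j)^e\equiv(\sigma+D)^e-\sigma^e\pmod p\qquad(1\le e<m).
\]
The congruence for $e=1$ forces the sum to equal $D$.

Let $\psi(x)=\exp(2\pi\sqrt{-1}\,x/p)$. By orthogonality, $p^{m-1}$ times the number of solutions is
\[
\sum_P\psi\big(P(\sigma)-P(\sigma+D)\big)\Big(\sum_{b=1}^W\psi(P(b))\Big)^N\Big(\sum_{a=1}^W\psi(-P(-a))\Big)^N,
\]
where $P$ runs over the polynomials over $\mathbb F_p$ of degree less than $m$ with $P(0)=0$. The polynomials of degree at most one contribute $p$ times the number of tuples with sum $D$, which is at least $W^{2N}$.

If $\deg P\ge2$, Weil's bound \cite{Weil} gives $|\sum_{x\in\mathbb F_p}\psi(P(x)+\eta x)|\le m\sqrt p$ for every $\eta\in\mathbb F_p$. The absolute values of the Fourier coefficients of the indicator function of an interval in $\mathbb F_p$ sum to at most $1+\log p$. So each inner sum has absolute value at most $m\sqrt p\,(1+\log p)\le W/2$. These polynomials contribute at most $p^{m-1}4^{-N}W^{2N}<W^{2N}$ in absolute value. Hence there is a solution.
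\end{proof}

Fix such weights. Since $D\le2NW$, the definition of $\sigma$ and \eqref{eq:size} give
\begin{equation}\label{eq:ineq}
mD\le\sigma,\qquad m(\sigma+D)\le p.
\end{equation}
Let $X=(x_{ij})$ be an $N\times N$ matrix of variables with adjugate $C=(C_{ji})$. Let $c=(c_j)$ and $y=(y_i)$ be two further rows of $N$ variables, and set
\[
\deg x_{ij}=b_i+a_j,\qquad\deg c_j=\sigma+a_j,\qquad\deg y_i=p-m(\sigma+D-b_i)>0.
\]
Then $\det X$ has degree $D$, and the entry $v_i$ of $v\coloneqq cC$ has degree $\sigma+D-b_i$. Hence
\[
E\coloneqq\sum_{i=1}^Ny_iv_i^m
\]
has degree $p$. Let $\A$ be the affine space with coordinates $(X,c,y)$, and let $Z\subset\A$ be the closed set $\det X=E=0$.

\subsection{Degrees modulo $p$}
The grading defines an action of $\mathbb G_m$ on each power $\A^q$. We use equivariant Chow groups \cite{EG}, which satisfy homotopy invariance and the projective bundle formula. The equivariant Chow ring of $\A^q$ is $\Z[h]$, where a hypersurface of weighted degree $e$ has class $eh$. An irreducible invariant subvariety $V$ has class $\deg(V)h^{\codim V}$ for an integer $\deg(V)$.

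\begin{lemma}\label{lem:degree}
Let $V\subset Z^e\times\A^{q-e}$ be an irreducible invariant subvariety with $p\nmid\deg(V)$. Then $V$ has codimension at least $me$ in $\A^q$.
\end{lemma}

\begin{proof}
Let $u$ denote the coordinates on $\PP^{N-1}$, and consider the subvarieties
\[
Z_1=\{Xu=0,\ cu=0\},\qquad Z_2=\Big\{u^{\mathsf T}X=0,\ \sum_iy_iu_i^m=0\Big\}
\]
of $\PP^{N-1}\times\A$. Give $u_j$ the weight $-a_j$ in the first case and $-b_j$ in the second. Both are equivariant vector subbundles of corank $N+1$ over $\PP^{N-1}$. So their equivariant Chow groups are generated over $\Z[h]$ by the powers of the hyperplane class $\xi$.

We compute the pushforwards to $\A$. In the first case we normalize $\xi$ so that $u_j=0$ has class $\xi-a_jh$. Then $[Z_1]=(\xi+\sigma h)\prod_i(\xi+b_ih)$. The pushforward of a polynomial in $\xi$ is obtained by dividing by $\prod_j(\xi-a_jh)$, expanding in $\xi^{-1}$, and taking the coefficient of $\xi^{-1}$. Thus $\xi^l[Z_1]$ pushes forward to $h^{l+2}$ times the coefficient of $T^{l+2}$ in
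\[
(1+\sigma T)\Phi(T)\equiv1+(\sigma+D)T\mod(p,T^m).
\]
Likewise $[Z_2]=\big(m\xi+(p-m(\sigma+D))h\big)\prod_j(\xi+a_jh)$, and the corresponding series is
\[
\frac{m+(p-m(\sigma+D))T}{\Phi(-T)}\equiv m(1-\sigma T)\mod(p,T^m).
\]
Both right sides are linear in $T$, so all these pushforwards lie in the ideal $(p,h^m)$.

Now let $Y=Z_{\iota_1}\times\dots\times Z_{\iota_e}\times\A^{q-e}$, with $\iota_1,\dots,\iota_e\in\{1,2\}$. This is a vector bundle over $(\PP^{N-1})^e$, so its equivariant Chow group is generated over $\Z[h]$ by monomials in the $e$ hyperplane classes. The pushforward of such a monomial is a product of $e$ of the classes just computed. Hence every class pushed forward from $Y$ lies in $(p,h^{me})$.

It remains to show that $[V]$ is pushed forward from some $Y$. Consider one of the first $e$ factors, and work over the function field of $V$. If the matrix obtained by appending the row $c$ to $X$ has rank less than $N$, its kernel contains a nonzero homogeneous vector over the graded ring $k[V]$. This gives an equivariant rational lift to $Z_1$. Otherwise $X$ has rank $N-1$, and $c$ is nonzero on its kernel, which is spanned by the columns of $C$. Then $v\ne0$, $vX=0$ and $\sum y_iv_i^m=0$, so $v$ gives an equivariant rational lift to $Z_2$. Together these lifts define an invariant subvariety of some $Y$ that maps properly and birationally onto $V$.
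\end{proof}

\begin{lemma}\label{lem:point}
Given at most $s$ homogeneous polynomials on $\A^q$ with degrees between $1$ and $p-1$, there is a common zero at which all $q$ copies of $\det X$ vanish and at most $(s+q)/m$ copies of $E$ vanish.
\end{lemma}

\begin{proof}
Add the $q$ determinants, of degree $D<p$, to the list. Start with $V=\A^q$ and treat the polynomials in turn. If the next one vanishes on $V$, keep $V$. If it does not, and has degree $e$, then its divisor on $V$ has degree $e\deg(V)$, and we replace $V$ by a component of this divisor whose degree is prime to $p$. We end with an irreducible invariant $V$ of codimension at most $s+q$ and degree prime to $p$, on which the whole list vanishes. By Lemma~\ref{lem:degree}, at most $(s+q)/m$ copies of $E$ vanish identically on $V$. Take a general point of $V$.
\end{proof}

\subsection{The gap is polynomial in the degree}
For $l\in[m]$ and $j\in[N]$, put
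\[
Q_{l,j}\coloneqq\sum_{i=1}^Ny_iv_i^{m-l}C_{ji}^l,
\]
which has degree $p-l(\sigma+a_j)$. The $2\times2$ minors of $C$ are divisible by $\det X$, so $v_iC_{ji'}\equiv v_{i'}C_{ji}$ modulo $\det X$. It follows that
\begin{equation}\label{eq:product}
v_i^lQ_{l,j}\equiv EC_{ji}^l\mod\det X.
\end{equation}
On the other hand, \eqref{eq:ineq} gives
\begin{equation}\label{eq:low}
\deg(v_i^{l-1}Q_{l,j})=p-\sigma+(l-1)(D-b_i)-la_j<p.
\end{equation}

Let $d\ge2p$. Adjoin variables $z_{l,i}$ and $z'_{l,j}$ whose degrees are such that
\[
F_l\coloneqq\sum_iv_i^{l-1}z_{l,i}\qquad\text{and}\qquad H_l\coloneqq\sum_jQ_{l,j}z'_{l,j}
\]
have degrees $p$ and $d-p$. The degrees of the new variables are positive, by \eqref{eq:ineq} and because $\deg Q_{l,j}<p$. Let $f_q$ be the sum of $q$ copies of $F_1H_1+\dots+F_mH_m$ in disjoint sets of variables.

\begin{prop}\label{prop:three}
We have $\bstr(f_q)\le3q$ and $\str(f_q)\ge q(m-1)/3$.
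\end{prop}

\begin{proof}
By \eqref{eq:product}, $F_lH_{l'}\in(\det X,E)$ whenever $l>l'$. Hence, for $t\ne0$,
\[
f_1+\sum_{l<l'}t^{l'-l}F_lH_{l'}\equiv\Big(\sum_lt^{-l}F_l\Big)\Big(\sum_lt^lH_l\Big)\mod(\det X,E).
\]
The left side therefore has strength at most $3$, and it tends to $f_1$ as $t\to0$. Adding $q$ copies proves the first inequality.

Suppose that $f_q=\sum_{\nu=1}^sg_\nu h_\nu$, where we may assume $\deg h_\nu\ge d/2\ge p$. Let $g_\nu^0$ and $h_\nu^0$ be obtained by setting all variables $z,z'$ to zero. Apply Lemma~\ref{lem:point} to those $g_\nu^0$ with $\deg g_\nu<p$, and let $P\in\A^q$ be the resulting point. Map $k[\A^q]$ to $\Lambda\coloneqq k[\tau]/(\tau^p)$ by sending a homogeneous $g$ to $g(P)\tau^{\deg g}$. This homomorphism kills every $g_\nu^0$ and every $h_\nu^0$.

Let $M$ be the matrix over $\Lambda$ of coefficients of the monomials $zz'$ in the image of $f_q$. The images of $g_\nu$ and $h_\nu$ in $\Lambda[z,z']$ have no constant term, so only their linear parts contribute to $M$. Thus $M$ is a sum of $2s$ products of a column and a row, and every submatrix of $M$ factors through $\Lambda^{2s}$. As $\Lambda$ is a quotient of a principal ideal domain, the image of any submatrix is generated by $2s$ elements.

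At least $q-(s+q)/m$ copies of $E$ are nonzero at $P$. In each such copy choose $i$ with $v_i(P)\ne0$, and then $j$ with $C_{ji}(P)\ne0$. By \eqref{eq:product}, the polynomial $v_i^{l-1}Q_{l,j}$ is nonzero at $P$ for every $l\in[m]$. By \eqref{eq:low}, its image in $\Lambda$ is nonzero. The rows $z_{l,i}$ and columns $z'_{l,j}$, taken over all $l$ and all these copies, therefore form a diagonal submatrix of $M$ with at least $mq-s-q$ nonzero entries. Since $\Lambda$ is local, its image needs that many generators. We conclude that $mq-s-q\le2s$.
\end{proof}

\begin{theorem}\label{thm:power}
There is an absolute constant $c>0$ such that, for all $r\ge3$ and $d\ge2$, some form of degree $d$ over $k$ has border strength at most $r$ and strength at least $c\,r\,d^{1/8}/\sqrt{\log d}$.
\end{theorem}

\begin{proof}
For large $d$, choose a prime $p$ with $d/4\le p\le d/2$ by Bertrand's postulate. Take $m=\lfloor c_0\,p^{1/8}/\sqrt{\log p}\rfloor$ and $q=\lfloor r/3\rfloor\ge r/5$, and apply Propositions~\ref{prop:three} and~\ref{prop:transfer}. For the finitely many remaining $d$, Lemma~\ref{lem:critical} gives a form of strength $r$, which suffices after decreasing $c$.
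\end{proof}

\section{Partition rank}\label{sec:prk}

The \textit{partition rank} of a tensor in $V_1\otimes\dots\otimes V_d$ is the least number of terms $A\otimes B$ that sum to it, where in each term $A$ and $B$ involve complementary nonempty sets of factors. Baily--Danelon \cite{BD} show that the locus of partition rank at most $r$ is closed for $r=2$ and is not closed in general for $r\ge3$. In contrast with Theorem~\ref{thm:pairs}, raising the order cannot make the jump arbitrarily large. This follows quickly from the theorem of Bik--Draisma--Lampert--Ziegler \cite{BDLZ} that, over an infinite field, a tensor of order $e$ in the closure of this locus has partition rank $O_e(r^{e-1})$.

\begin{prop}
For each $r\geq1$, the tensors in the closure of the locus of partition rank at most $r$ have partition rank bounded independently of their order.
\end{prop}

\begin{proof}
Such a tensor $T$ lies in the closure of the set of sums $\sum_{i=1}^rA_i\otimes B_i$ in which $A_i$ involves a fixed set of factors $I_i\subset[d]$. Merge two factors whenever they belong to exactly the same sets $I_i$. This turns $T$ into a tensor of order between $2$ and $2^r$ that is still a limit of tensors of partition rank at most $r$. The quoted theorem bounds its partition rank in terms of $r$, and each of its decompositions is also a decomposition of $T$.
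\end{proof}

\end{document}
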